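\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\from}{\colon}
\newcommand{\lin}{\operatorname{span}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Module homomorphisms from a group algebra]
{On the continuity of module homomorphisms from a group algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a locally compact group, and let $\ell^1(G)$ be the algebra of discrete measures on $G$. G. A. Willis raised the problem of whether every $\ell^1(G)$-module homomorphism from $L^1(G)$ into a Banach module is continuous. We show that this is so for every $G$. Consequently, the continuity problem for derivations from group algebras reduces to the case of the free group on countably many generators.
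\end{abstract}

\maketitle

The automatic continuity of operators commuting with convolution depends on how many convolutions they are required to commute with. Let $G$ be a locally compact group. Then $L^1(G)$ is a module over three natural algebras of measures: the algebra $\C G$ of finitely supported measures, its closure $\ell^1(G)$, and $L^1(G)$ itself. For each of them one can ask whether all module homomorphisms defined on $L^1(G)$ are continuous. These three problems were set out by G. A. Willis in \cite{W2}. For $\C G$ the answer is negative, as there are discontinuous translation-invariant functionals on $L^1(\R)$ \cite{M}. For $L^1(G)$ it is positive, by Cohen's factorization theorem. That argument does not apply to $\ell^1(G)$ when $G$ is not discrete: an absolutely continuous measure is only a strong limit of discrete ones, and a map which is not known to be continuous need not respect such limits.

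The problem for $\ell^1(G)$ came from the question of whether every derivation from $L^1(G)$ into a Banach bimodule is continuous (see \cite{D}, \cite{J}). In \cite{W1}, Willis showed that either this question reduces to the free group $\F_\infty$ on countably many generators, or some non-discrete group admits a discontinuous $\ell^1(G)$-bimodule homomorphism from $L^1(G)$. He connected the module problem with factorization and random walks in \cite{W2} and \cite{W3}, and in \cite{W4} he proved that derivations are continuous when $G$ is connected or is a product of finitely many abelian subgroups. To our knowledge, the module problem has remained open for general $G$. In this article we solve it. We show that, for every locally compact group $G$, every $\ell^1(G)$-module homomorphism from $L^1(G)$ into a Banach module is continuous. Only an action on one side is needed, and no countability or amenability is assumed. The argument is arranged as follows.

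In Section \ref{S:abelian}, we consider a homomorphism $T$ from an arbitrary continuous $G$-module, and the ideal of those $a\in\ell^1(G)$ for which $x\mapsto T(ax)$ is continuous. For abelian groups this ideal is described by the classical method of W. G. Bade and P. C. Curtis \cite{BC}. We observe that only continuous characters can occur in its hull.

In Section \ref{S:tame}, we pass from abelian subgroups to an open subgroup $H$ of $G$. We show that, over $H$, the discontinuity of $T$ is confined to one continuous finite-dimensional representation. Small compact subgroups are removed by combining a random walk, in the manner of \cite{W3}, with E. I. Zelmanov's theorem on compact groups \cite{Z}. For the Lie group that remains, we use the idea of \cite{W4} of writing the group as a product of finitely many abelian subgroups.

In Section \ref{S:group alg}, we replace a measure on each coset of $H$ by a discrete measure having the same image in this representation. This gives the main result. In the last section, we apply it to derivations, and we treat homomorphisms from $L^p(G)$ and $C_0(G)$.

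\section{Preliminaries}\label{S:prelim}

Let $G$ be a locally compact group, and let $M(G)$ be its measure algebra. We regard $L^1(G)$ as a closed ideal, and $\ell^1(G)$ as a closed subalgebra, of $M(G)$. The point mass at $g$ is $\delta_g$, and the unit of $M(G)$ is denoted by $1$. The normalized Haar measure of a compact subgroup $K$ is denoted by $e_K$. All spaces are complex, and modules are left modules unless we say otherwise. The results for right modules follow by passing to the opposite group.

A {\it continuous $G$-module} is a Banach space $E$ with a strongly continuous representation of $G$ by linear isometries. It is a Banach $M(G)$-module for the action
$$\mu x=\int_G gx\,d\mu(g) \ \ \ (\mu\in M(G),\ x\in E).$$
The main example is $L^1(G)$ with left translation, where $\mu f=\mu*f$.

We use Cohen's factorization theorem in the following form \cite[Section 2.9]{D}. Let $R$ be a Banach algebra with a bounded approximate identity, let $E$ be a Banach $R$-module, and let $(x_n)$ be a null sequence in $\overline{\lin}\,RE$. Then there are $a\in R$ and a null sequence $(y_n)$ in $E$ such that $x_n=ay_n$ for all $n$.

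Let $P$ be an abelian group. Then $\ell^1(P)$ is a regular semisimple commutative Banach algebra. Its carrier space is the compact group of all homomorphisms $\chi$ from $P$ into the circle, and $\widehat a(\chi)=\sum_g a(g)\chi(g)$. A closed ideal with a finite hull $F$ is equal to $\{a \mid \widehat a=0 \text{ on } F\}$, and it has a bounded approximate identity \cite[Sections 2.6 and 7.2]{R}.

We also need four results on the structure of locally compact groups. Lie groups are allowed to be discrete or disconnected.

\smallskip
\noindent (S1) Every locally compact group has an open subgroup $H$ with a compact normal subgroup $K$ such that $H/K$ is a Lie group \cite{MZ}. A locally compact group which is an extension of a Lie group by a Lie group is a Lie group \cite{I}.

\noindent (S2) A connected locally compact group is a product $P_1\cdots P_rK$, where $r\geq0$, each $P_j$ is a closed subgroup isomorphic to $\R$, and $K$ is a compact connected subgroup \cite{I}, \cite{MZ}.

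\noindent (S3) A locally compact group with no infinite compact zero-dimensional subgroup is a Lie group \cite{DS}.

\noindent (S4) Every infinite compact group has an infinite abelian subgroup \cite{Z}.

\section{Continuity ideals and abelian groups}\label{S:abelian}

\begin{defn}
Let $G$ be a locally compact group, let $E$ be a continuous $G$-module, and let $X$ be a Banach $\ell^1(G)$-module.\\
$($i$)$ A {\it $G$-morphism} is a linear map $T\from E\to X$, not assumed to be continuous, such that $T(ax)=aT(x)$ for all $a\in\ell^1(G)$ and $x\in E$.\\
$($ii$)$ The {\it continuity ideal} and the {\it continuity subgroup} of $T$ are
\begin{align*}
I(T)&=\{a\in \ell^1(G) \mid x\mapsto T(ax) \text{ is continuous on } E\},\\
N(T)&=\{g\in G \mid \delta_g-1\in I(T)\}.
\end{align*}
\end{defn}

The module identity shows that $I(T)$ is a two-sided ideal. If $a_n\to a$ with $a_n\in I(T)$, then the continuous operators $x\mapsto a_nT(x)$ converge pointwise to $x\mapsto aT(x)$. Hence $I(T)$ is closed, by the Banach--Steinhaus theorem. It follows from the definition that $N(T)$ is a normal subgroup of $G$. If $P\to G$ is a continuous homomorphism of locally compact groups, then $T$ is also a $P$-morphism in the obvious way.

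\begin{prop}\label{P:Cohen}
Let $T\from E\to X$ be a $G$-morphism.\\
$($i$)$ If $R\subseteq I(T)$ is a closed subalgebra with a bounded approximate identity, then $T$ is continuous on $\overline{\lin}\,RE$.\\
$($ii$)$ If $\nu$ is a discrete probability measure carried by $N(T)$, then $T$ is continuous on the closure of $(1-\nu)E$.
\end{prop}

\begin{proof}
(i) Write a null sequence in $\overline{\lin}\,RE$ as $x_n=ay_n$, with $a\in R$ and $y_n\to0$. Then $T(x_n)=T(ay_n)\to 0$, since $a\in I(T)$.

(ii) We have $1-\nu=\sum_g\nu(g)(1-\delta_g)\in I(T)$. Let $R$ be the closed subalgebra generated by $1-\nu$. The elements $u_n=1-\frac1n\sum_{k=0}^{n-1}\nu^{k}$ belong to $R$, have norm at most $2$, and satisfy $\|(1-u_n)*(1-\nu)\|\leq 2/n$. Thus they form a bounded approximate identity for $R$, and (i) applies.
\end{proof}

The first half of the following proof is the argument of \cite{BC}.

\begin{thm}\label{T:abelian}
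Let $P$ be a locally compact abelian group, and let $T\from E\to X$ be a $P$-morphism. Then there is a finite, possibly empty, set $F$ of continuous characters of $P$ such that
$$I(T)=\{a\in\ell^1(P)\mid \widehat a=0 \text{ on } F\}.$$
Moreover, $T$ is continuous on $\overline{\lin}\,I(T)E$.
\end{thm}

\begin{proof}
Let $F$ be the hull of $I(T)$, and suppose that it is infinite. Then there are points $\chi_n\in F$ having pairwise disjoint open neighborhoods. By regularity, there are $a_n\in\ell^1(P)$ with $\widehat a_n(\chi_n)=1$ and $a_n*a_m=0$ for $n\neq m$. Since $a_n^2\notin I(T)$, we can choose $x_n\in E$ with
$$\|a_n\|\,\|x_n\|\leq 2^{-n} \ \ \text{and}\ \ \|T(a_n^2x_n)\|>n\|a_n\|.$$
Put $x=\sum_n a_nx_n$. Then $\|a_nT(x)\|=\|T(a_n^2x_n)\|>n\|a_n\|$ for all $n$, which is impossible in a Banach module. Thus $F$ is finite. Therefore $I(T)$ has the stated form and has a bounded approximate identity. By Proposition \ref{P:Cohen}, $T$ is continuous on $Y=\overline{\lin}\,I(T)E$.

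Now let $\chi\in F$. Take $a\in\ell^1(P)$ such that $\widehat a(\chi)=1$ and $\widehat a$ vanishes on the rest of $F$. Since $a\notin I(T)$, there is $x\in E$ with $ax\notin Y$. For every $g\in P$ we have $(\delta_g-\chi(g))*a\in I(T)$, and so
$$g(ax+Y)=\chi(g)(ax+Y)$$
in $E/Y$. The left side is continuous in $g$. Hence $\chi$ is continuous.
\end{proof}

\section{Tame morphisms}\label{S:tame}

\begin{defn}\label{D:tame}
Let $T\from E\to X$ be a $G$-morphism, let $B=\ell^1(G)/I(T)$, and put $\pi(g)=\delta_g+I(T)$ for $g\in G$. We say that $T$ is {\it tame over $G$} if the following hold:\\
$($i$)$ $B$ is finite-dimensional and $\pi\from G\to B$ is continuous. We then write $\pi(\mu)=\int\pi(g)\,d\mu(g)$ for $\mu\in M(G)$.\\
$($ii$)$ There is $C>0$ such that
$$\Big\|T\Big(\sum_n\mu_nx_n\Big)\Big\|\leq C\sum_n\|\mu_n\|\,\|x_n\|$$
whenever $x_n\in E$, $\mu_n\in M(G)$, $\pi(\mu_n)=0$, and the series on the right converges.
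\end{defn}

Note that $\pi\from M(G)\to B$ is a contraction which extends the quotient map of $\ell^1(G)$. A continuous morphism is tame, with $B=0$. We shall show that every morphism is tame over some open subgroup, and we begin with compact subgroups.

\begin{prop}\label{P:compact}
Let $T\from E\to X$ be a $G$-morphism, and let $K$ be a compact subgroup of $G$ in which $K\cap N(T)$ is dense. Then $T$ is continuous on $(1-e_K)E$, and $K\subseteq N(T)$.
\end{prop}

\begin{proof}
Let $(x_n)$ be a null sequence in the closed subspace $(1-e_K)E$, and let $E_1$ be the closed linear span of the orbits $Kx_n$. These orbits are compact, so $E_1$ is separable. Hence the image of $K$ in the isometry group of $E_1$ is compact and metrizable for the strong operator topology. Choose a countable set $S\subseteq K\cap N(T)$ whose image is dense in that of $K$. Let $\nu$ be a probability measure on $S$ which gives positive mass to each point of $S$.

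We claim that $(1-\nu)E_1$ is dense in $E_1$. Let $\varphi\in E_1^*$ annihilate it, let $x\in E_1$, and put $u(k)=\operatorname{Re}\varphi(kx)$ for $k\in K$. Then
$$u(k)=\sum_{g\in S}\nu(g)u(gk) \ \ \ (k\in K).$$
If $u$ attains its maximum at $k_0$, then $u(gk_0)=u(k_0)$ for all $g\in S$, and so, by density, for all $g\in K$. Thus $u$ is constant, and its value is $\operatorname{Re}\varphi(e_Kx)=0$. Hence $\varphi=0$, which proves the claim. By Proposition \ref{P:Cohen}(ii), $T(x_n)\to0$.

Finally, $(\delta_k-1)E\subseteq(1-e_K)E$ for each $k\in K$. Therefore $K\subseteq N(T)$.
\end{proof}

\begin{rem}\label{R:quotient}
Let $K$ be a compact normal subgroup of $G$ with $K\subseteq N(T)$. Then $e_K$ is central in $M(G)$. The space $e_KE$ is a continuous $G/K$-module, and $T$ maps it into
$$X^K=\{\xi\in X \mid \delta_k\xi=\xi \text{ for all } k\in K\},$$
which is a Banach $\ell^1(G/K)$-module. Thus $T$ restricts to a $G/K$-morphism $T^K\from e_KE\to X^K$. Write $\overline\mu$ for the image in $M(G/K)$ of $\mu\in M(G)$. If $\sum_n\|\mu_n\|\,\|x_n\|<\infty$, then
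$$T\Big(\sum_n\mu_nx_n\Big)=T^K\Big(\sum_n\overline\mu_ne_Kx_n\Big)+T\Big((1-e_K)\sum_n\mu_nx_n\Big).$$
By Proposition \ref{P:compact}, the last term is a continuous function of $\sum_n\mu_nx_n$. Hence $a\in I(T)$ if and only if $\overline a\in I(T^K)$. In particular, $N(T^K)=N(T)/K$, and $T$ and $T^K$ have the same algebra $B$. The same formula shows that $T$ is tame over $G$ if $T^K$ is tame over $G/K$.
\end{rem}

\begin{prop}\label{P:Lie quotient}
Let $T$ be a $G$-morphism. Then there are an open subgroup $H$ of $G$ and a compact normal subgroup $K$ of $H$ such that $K\subseteq N(T)$ and $H/K$ is a connected Lie group.
\end{prop}

\begin{proof}
By (S1), there are an open subgroup $H_1$ of $G$ and a compact normal subgroup $K_1$ of $H_1$ such that $H_1/K_1$ is a Lie group. Put $K=K_1\cap N(T)$. This is a normal subgroup of $H_1$. Proposition \ref{P:compact}, applied to its closure, shows that it is closed.

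Let $Q=K_1/K$. By Remark \ref{R:quotient}, applied over $K_1$, the $Q$-morphism $T^K$ has a trivial continuity subgroup. Suppose that $Q$ is not a Lie group. By (S3) and (S4), it has an infinite, compact, zero-dimensional, abelian subgroup $P$. Apply Theorem \ref{T:abelian} to $T^K$ as a $P$-morphism, and let $F$ be the resulting finite set of continuous characters. Then
$$\bigcap_{\chi\in F}\ker\chi=P\cap N(T^K)$$
is trivial. However, a continuous character of a profinite group has an open kernel. Thus $P$ is discrete, and so it is finite. This contradiction shows that $Q$ is a Lie group.

By (S1), $H_1/K$ is a Lie group. We take for $H$ the inverse image in $H_1$ of its identity component.
\end{proof}

\begin{prop}\label{P:Lie}
Let $G$ be a connected Lie group. Then every $G$-morphism $T\from E\to X$ is tame over $G$.
\end{prop}

\begin{proof}
We may assume that $T$ is discontinuous, so that $B=\ell^1(G)/I(T)$ is not zero. Choose one-parameter subgroups $\gamma_1,\ldots,\gamma_d$ whose generators form a basis of the Lie algebra. The products $\gamma_1(t_1)\cdots\gamma_d(t_d)$ give coordinates on a neighborhood of the identity, and any compact subset of $G$ lies in a finite power of this neighborhood. Hence, by (S2), we can extend the list to one-parameter subgroups $\gamma_1,\ldots,\gamma_m$ such that
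$$\gamma\from\R^m\to G, \ \ \ \gamma(t)=\gamma_1(t_1)\cdots\gamma_m(t_m),$$
is onto.

For each $j$, regard $T$ as an $\R$-morphism by means of $\gamma_j$. Theorem \ref{T:abelian} gives a finite set $F_j$ of continuous characters of $\R$, an ideal $I_j$ of $\ell^1(\R)$ with hull $F_j$, and a closed subspace $Y_j=\overline{\lin}\,I_jE$ on which $T$ is continuous. For $\chi\in F_j$, take $c_\chi\in\ell^1(\R)$ whose transform is $1$ at $\chi$ and $0$ on the rest of $F_j$. Then
$$\delta_\tau-\sum_{\chi\in F_j}\chi(\tau)c_\chi\in I_j \ \ \ (\tau\in\R).$$
Let $w_j(\tau)\in\ell^1(G)$ be the image of $\sum_{\chi}\chi(\tau)c_\chi$ under $\gamma_j$. Then $w_j$ is a bounded continuous map from $\R$ into a finite-dimensional subspace $W_j$ of $\ell^1(G)$, and
\begin{equation}\label{E:w}
\delta_{\gamma_j(\tau)}-w_j(\tau)\in I(T), \ \ \ \ (\delta_{\gamma_j(\tau)}-w_j(\tau))E\subseteq Y_j.
\end{equation}
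In particular,
$$\pi(\gamma(t))=w_1(t_1)*\cdots*w_m(t_m)+I(T).$$
Thus $\pi(G)$ lies in a finite-dimensional subspace of $B$. Since its span is dense, $B$ is finite-dimensional. The formula also shows that the homomorphism $\pi$ is continuous near the identity, and hence everywhere. This proves condition (i) of Definition \ref{D:tame}.

For (ii), fix a linear right inverse $s\from B\to\ell^1(G)$ of the quotient map, with $s(1)=1$. Let $b_1,\ldots,b_p$ be a basis of $W=s(B)$, and let $v_1,\ldots,v_q$ be a basis of the finite-dimensional space
$$V=I(T)\cap\Big(W+\sum_{j=1}^m\lin(W*W_j)\Big).$$
Let $t\in\R^m$ and $x\in E$. Put $g_j=\gamma_j(t_j)$ and $g=\gamma(t)$, and, for $0\leq j\leq m$, put
$$\beta_j=s(\pi(g_1\cdots g_j)), \ \ \ \ \xi_j=g_{j+1}\cdots g_mx.$$
Thus $\beta_0=1$, $\xi_0=gx$ and $\xi_m=x$. Telescoping gives
\begin{align*}
(\delta_g-s(\pi(g)))x&=\sum_{j=1}^m(\beta_{j-1}\xi_{j-1}-\beta_j\xi_j)\\
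&=\sum_{j=1}^m\beta_{j-1}(\delta_{g_j}-w_j(t_j))\xi_j+\sum_{j=1}^m(\beta_{j-1}*w_j(t_j)-\beta_j)\xi_j.
\end{align*}
By \eqref{E:w}, we have $(\delta_{g_j}-w_j(t_j))\xi_j\in Y_j$ and $\beta_{j-1}*w_j(t_j)-\beta_j\in V$. Expand $\beta_{j-1}$ in the basis of $W$ in the first sum, and expand the elements of $V$ in the second. All the coefficients are bounded continuous functions of $t$. We obtain
\begin{equation}\label{E:expansion}
(\delta_{\gamma(t)}-s(\pi(\gamma(t))))x=\sum_{i=1}^p\sum_{j=1}^m b_i\,y_{ij}(t,x)+\sum_{l=1}^q v_l\,z_l(t,x).
\end{equation}
Here $y_{ij}(t,x)\in Y_j$ and $z_l(t,x)\in E$ depend continuously on $t$, and their norms are at most $C_1\|x\|$, where $C_1$ is independent of $t$ and $x$.

Since $\R^m$ is a $\sigma$-compact metric space, $\gamma$ has a Borel right inverse $\sigma\from G\to\R^m$. Let $\mu_n$ and $x_n$ be as in Definition \ref{D:tame}(ii), and define, using Bochner integrals,
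$$y_{ij}=\sum_n\int_G y_{ij}(\sigma(g),x_n)\,d\mu_n(g), \ \ \ z_l=\sum_n\int_G z_l(\sigma(g),x_n)\,d\mu_n(g).$$
Then $y_{ij}\in Y_j$, and all these vectors have norm at most $C_1\sum_n\|\mu_n\|\,\|x_n\|$. We have $\int s(\pi(g))\,d\mu_n(g)=s(\pi(\mu_n))=0$. Hence integrating \eqref{E:expansion} and summing over $n$ gives
$$\sum_n\mu_nx_n=\sum_{i,j}b_iy_{ij}+\sum_l v_lz_l.$$
The sums on the right are finite, and so
$$T\Big(\sum_n\mu_nx_n\Big)=\sum_{i,j}b_iT(y_{ij})+\sum_lT(v_lz_l).$$
The required estimate follows, because $T$ is bounded on each $Y_j$ and each $v_l$ belongs to $I(T)$.
\end{proof}

\begin{thm}\label{T:tame}
Let $G$ be a locally compact group. Then every $G$-morphism is tame over some open subgroup of $G$.
\end{thm}

\begin{proof}
Let $T$ be a $G$-morphism, and take $H$ and $K$ as in Proposition \ref{P:Lie quotient}. By Proposition \ref{P:Lie}, $T^K$ is tame over $H/K$. By Remark \ref{R:quotient}, $T$ is tame over $H$.
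\end{proof}

\section{Group algebras}\label{S:group alg}

Theorem \ref{T:tame} says nothing about the cosets of the open subgroup, and $I(T)$ has not been shown to have finite codimension in $\ell^1(G)$. The next proof avoids this point, since a single discrete measure can account for all the cosets at once.

\begin{thm}\label{T:orbit}
Let $G$ be a locally compact group, and let $T\from E\to X$ be a $G$-morphism. Then there is $C>0$ such that
$$\|T(\mu x)\|\leq C\|\mu\|\,(\|x\|+\|T(x)\|) \ \ \ (\mu\in M(G),\ x\in E).$$
\end{thm}

\begin{proof}
Let $H$ be an open subgroup over which $T$ is tame, and let $\pi\from M(H)\to B$ be the corresponding map. Fix a linear map $s\from B\to\ell^1(H)$ such that $\pi\circ s$ is the identity. It is bounded, as $B$ is finite-dimensional.

A measure $\mu\in M(G)$ is carried by a $\sigma$-compact set, and hence by countably many distinct cosets $Hg_n$. Thus
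$$\mu=\sum_n\mu_n*\delta_{g_n}, \ \ \text{where}\ \ \mu_n\in M(H)\ \ \text{and}\ \ \sum_n\|\mu_n\|=\|\mu\|.$$
Put $a_n=s(\pi(\mu_n))$ and $a=\sum_na_n*\delta_{g_n}$. Then $a\in\ell^1(G)$ and $\|a\|\leq\|s\|\,\|\mu\|$. For $x\in E$, we have
$$T(\mu x)=aT(x)+T\Big(\sum_n(\mu_n-a_n)(g_nx)\Big).$$
Here $\pi(\mu_n-a_n)=0$, $\|g_nx\|=\|x\|$ and $\sum_n\|\mu_n-a_n\|\leq(1+\|s\|)\|\mu\|$. The result follows from Definition \ref{D:tame}(ii).
\end{proof}

We can now answer the question of Willis.

\begin{thm}\label{T:main}
Let $G$ be a locally compact group, and let $X$ be a Banach left $($or right$)$ $\ell^1(G)$-module. Then every $\ell^1(G)$-module homomorphism $T\from L^1(G)\to X$ is continuous.
\end{thm}

\begin{proof}
Let $(f_n)$ be a null sequence in $L^1(G)$. Apply Cohen's theorem to $L^1(G)$ as a right module over itself. This gives $u\in L^1(G)$ and a null sequence $(h_n)$ in $L^1(G)$ such that $f_n=h_n*u$. By Theorem \ref{T:orbit},
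$$\|T(f_n)\|\leq C\|h_n\|\,(\|u\|+\|T(u)\|),$$
and so $T(f_n)\to0$.
\end{proof}

\begin{cor}
Let $G$ be a locally compact group.\\
$($i$)$ Every norm which makes $L^1(G)$ a Banach left $\ell^1(G)$-module under convolution is equivalent to the usual norm.\\
$($ii$)$ If an algebra homomorphism from $M(G)$ into a Banach algebra is continuous on $\ell^1(G)$, then it is continuous on $L^1(G)$.\\
$($iii$)$ Let $I$ be a closed two-sided ideal of finite codimension in $\ell^1(G)$. Then the algebraic linear span of $I*L^1(G)$ is closed and has finite codimension in $L^1(G)$.
\end{cor}

\begin{proof}
(i) The identity map from the usual norm to the new one is continuous by Theorem \ref{T:main}. Now use the open mapping theorem.

(ii) The restriction of the homomorphism to $\ell^1(G)$ makes the target a Banach $\ell^1(G)$-module, and its restriction to $L^1(G)$ is then a module homomorphism.

(iii) Let $Z$ be the span in question, and let $\lambda$ be any linear functional on $L^1(G)$ which vanishes on $Z$. The finite-dimensional space $X=(\ell^1(G)/I)^*$ is a Banach module for the action $(b\xi)(a+I)=\xi(a*b+I)$. The formula $T(f)(a+I)=\lambda(a*f)$ defines a module homomorphism from $L^1(G)$ into $X$. Hence $\lambda$ is continuous, by Theorem \ref{T:main}. It follows that $Z$ is closed and that every linear functional on $L^1(G)/Z$ is continuous. Therefore this quotient is finite-dimensional.
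\end{proof}

\section{Derivations and other function spaces}

Theorem \ref{T:main} rules out the second alternative in the dichotomy of \cite{W1}. The deduction of the next theorem from this fact is therefore due to Willis, but we include a short proof.

\begin{thm}\label{T:derivations}
The following statements are equivalent:\\
$($i$)$ for every locally compact group $G$, every derivation from $L^1(G)$ into a Banach $L^1(G)$-bimodule is continuous;\\
$($ii$)$ every derivation from $\ell^1(\F_\infty)$ into a Banach $\ell^1(\F_\infty)$-bimodule is continuous.
\end{thm}

\begin{proof}
Only the implication from (ii) to (i) needs proof. Let $D\from L^1(G)\to X$ be a derivation. Let $Y$ be the space of bounded bilinear maps from $L^1(G)\times L^1(G)$ into $X$. It is a Banach $M(G)$-bimodule for the actions
$$(\mu\Phi)(u,v)=\Phi(u*\mu,v), \ \ \ (\Phi\mu)(u,v)=\Phi(u,\mu*v).$$
For $\mu\in M(G)$, expanding $D(u*\mu*v)$ in two ways shows that
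$$uD(\mu*v)-(u*\mu)D(v)=D(u*\mu)v-D(u)(\mu*v).$$
Denote the common value by $\Delta(\mu)(u,v)$. The left side is continuous in $u$, and the right side is continuous in $v$. Hence $\Delta(\mu)\in Y$. The expression on the left shows that $\Delta\from M(G)\to Y$ is a derivation, and that $\Delta(f)(u,v)=uD(f)v$ for $f\in L^1(G)$.

Any null sequence in $\ell^1(G)$ is carried by a countable subgroup. This subgroup is a quotient of $\F_\infty$, and the sequence lifts to a null sequence in $\ell^1(\F_\infty)$. Thus (ii) implies that $\Delta$ is bounded on $\ell^1(G)$. Hence $L^1(G)\oplus Y$ is a Banach left $\ell^1(G)$-module for the action
$$a(f,\Phi)=(a*f,\ a\Phi+\Delta(a)f),$$
and $f\mapsto(f,\Delta(f))$ is a module homomorphism. By Theorem \ref{T:main}, $\Delta$ is bounded on $L^1(G)$.

Finally, by two applications of Cohen's theorem, a null sequence in $L^1(G)$ has the form $f_n=u*h_n*v$ with $h_n\to0$. Then
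$$D(f_n)=D(u)(h_n*v)+\Delta(h_n)(u,v)+(u*h_n)D(v),$$
which tends to $0$.
\end{proof}

For modules other than $L^1(G)$, discontinuous morphisms can exist. When $G$ is compact, we can say exactly when they do.

\begin{thm}\label{T:other}
Let $G$ be a locally compact group, and let $E$ be a continuous $G$-module.\\
$($i$)$ Suppose that $G$ is compact. Then every $G$-morphism from $E$ is continuous if and only if every isotypic component of $E$ is finite-dimensional.\\
$($ii$)$ Suppose that the functions $g\mapsto\varphi(gx)$, for $x\in E$ and $\varphi\in E^*$, vanish at infinity. If there is a discontinuous $G$-morphism from $E$, then $G$ has a compact open normal subgroup, and every closed abelian subgroup of $G$ is compact.
\end{thm}

\begin{proof}
(i) Assume that the isotypic components are finite-dimensional. Let $T$ be a $G$-morphism which is tame over the open subgroup $H$. By Frobenius reciprocity, each irreducible representation of $H$ occurs in only finitely many irreducible representations of $G$. Hence the $H$-isotypic components of $E$ are also finite-dimensional. Let $p\in L^1(H)$ be the sum of the central idempotents of those irreducible representations which occur in the left $H$-module $B$. Then $\pi(1-p)=0$, and so $x\mapsto T((1-p)x)$ is bounded. Since $pE$ is finite-dimensional, $T$ is continuous.

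Conversely, an infinite-dimensional isotypic component has the form $V\otimes Z$, where $V$ is irreducible and $Z$ is an infinite-dimensional Banach space on which $G$ acts trivially. Let $\lambda$ be a discontinuous functional on $Z$. The isotypic projection followed by $\mathrm{id}\otimes\lambda$ is a discontinuous $G$-morphism into $V$.

(ii) Let $T$ be a discontinuous $G$-morphism, and let $P$ be a closed abelian subgroup. Apply Theorem \ref{T:abelian} over $P$. The subspace on which it shows $T$ to be continuous is proper, and the quotient of $E$ by this subspace is a non-zero unital module over $\C^F$. Hence there are a character $\chi$ of $P$ and a non-zero $\varphi\in E^*$ with $\varphi(gx)=\chi(g)\varphi(x)$ for all $g\in P$ and $x\in E$. Since these functions vanish at infinity, $P$ is compact. In particular, by (S2), the identity component $G_0$ is compact.

Next put $N=N(T)$, and suppose that $N$ is not relatively compact. Then it has a countable subset $S$ which is not relatively compact. Let $\nu$ be a probability measure on $S$ giving positive mass to each point. By Proposition \ref{P:Cohen}(ii), some non-zero $\varphi\in E^*$ annihilates $(1-\nu)E$. Take $x$ with $\varphi(x)\neq0$, and let $L$ be the non-empty compact set on which $|\varphi(gx)|$ attains its maximum. The identity $\varphi(gx)=\sum_h\nu(h)\varphi(hgx)$ gives $SL\subseteq L$. Thus $S\subseteq LL^{-1}$, a contradiction. Hence $N$ is relatively compact, and so it is compact by Proposition \ref{P:compact}. By Proposition \ref{P:Lie quotient}, $G/N$ is a Lie group. Therefore $G/G_0N$ is a totally disconnected Lie group, and $G_0N$ is a compact open normal subgroup.
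\end{proof}

\begin{cor}\label{C:Lp}
Let $G$ be a locally compact group which is compact, or has no compact open normal subgroup, or has a non-compact closed abelian subgroup. Let $E$ be $C_0(G)$ or $L^p(G)$, where $1<p<\infty$. Then every $\ell^1(G)$-module homomorphism from $E$ into a Banach left module is continuous.
\end{cor}

\begin{proof}
For left translation on these spaces, the coefficient functions vanish at infinity. If $G$ is compact, then the isotypic components are finite-dimensional by the Peter--Weyl theorem. Thus Theorem \ref{T:other} applies in each case.
\end{proof}

\begin{rem}
We do not know whether Corollary \ref{C:Lp} holds for the remaining groups, which include the infinite discrete groups all of whose abelian subgroups are finite. Nor do our arguments decide whether the two equivalent statements of Theorem \ref{T:derivations} are true.
\end{rem}

\end{document}
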